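\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{op}{Open Problem}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ncs}{ncs}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{\MakeUppercase{The Optimal Volume of 3-D Grid Drawings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the volume needed to draw graphs of
maximum degree $\Delta$ on the three-dimensional integer grid with straight,
non-crossing edges. For every fixed $\eps>0$ and all $\Delta\le n^{1-\eps}$,
almost every $\Delta$-regular graph on $n$ vertices needs volume
$\Omega(\Delta^2n)$, whatever the shape of the grid, and every $n$-vertex graph
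of maximum degree $\Delta$ can be drawn in a cube of volume $O(\Delta^2n)$. The
best previous bounds were $\Omega(\Delta n+\Delta^3)$ and $O(\Delta^2n\log n)$.

The lower bound shows that the quadratic dependence on degeneracy in a theorem
of Balogh and White cannot be improved. The upper bound, specialized to constant
$\Delta$, also answers questions of Pach, Thiele, and T\'oth and of Wood.
\end{abstract}

\section{Introduction}

Every graph can be drawn in space with its vertices at integer points and its
edges as non-crossing segments. The basic question about these drawings is how
much volume they need. Cohen, Eades, Lin, and Ruskey~\cite{celr} showed that the
answer for $K_n$ is $\Theta(n^3)$. Pach, Thiele, and T\'oth~\cite{ptt} asked
whether linear volume suffices for maximum degree three. For maximum degree
$\Delta$, Balogh and White~\cite{bw} reached $O(\Delta^2n\log n)$, and asked
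whether the logarithm or the dependence on the degree can be improved. Lower
bounds have lagged behind: as far as we know, the best ones come from counting
edges or from a clique subgraph.

Dujmovi\'c, Morin, and Sheffer~\cite{dms} proposed obtaining lower bounds by
counting crossing-free graphs on a grid. They proved that $m\ge 8N$ edges in a
grid of volume $N$ form $\Omega((m^2/N)\log(m/N))$ crossings, and that this is
tight. They also observed that this logarithm is exactly the size at which their
counting technique gives no information.

The following heuristic suggests that the logarithm cancels. If two random
segments cross with probability about $(\log N)/N$, then $m$ random edges should
avoid each other with probability about $\exp(-m^2(\log N)/N)$. There are about
$\exp(n\log N)$ ways to place $n$ vertices. The two quantities balance when $N$
is of order $m^2/n$. We prove that this is the true threshold.

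\subsection{Grid Drawings}

Write $[X]=\{1,\dots,X\}$. The \emph{grid} $[X]\times[Y]\times[Z]$ has
\emph{volume} $XYZ$. A pair of points in a point set $P$ is \emph{blocked} if
the open segment between them contains a point of $P$. Two unblocked pairs
\emph{cross} if their open segments meet. A \emph{drawing} of a graph $G$ is a
one-to-one map from $V(G)$ into a grid under which no edge is blocked and no two
edges cross. The least volume of such a grid is $\vol(G)$.

Logarithms are natural, and $n$ is assumed large in terms of all constants. The
direction of a lattice line and the normal of a lattice plane are primitive
integer vectors, taken up to sign. We often use the following fact.

\begin{lem}\label{lem:pick}
Consider the integer points on a lattice plane with normal $a$, where
$a_i\ne0$. Those whose projection along the $i$th axis lies in a given convex
region of area $S$ are collinear or number at most $6S/|a_i|$.
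\end{lem}
\begin{proof}
The projections form a translate of a sublattice of $\Z^2$ of index $|a_i|$. By
Pick's Theorem, $r\ge3$ non-collinear points of it span area at least
$(r-2)|a_i|/2\ge r|a_i|/6$.
\end{proof}

\subsection{New Results}

\begin{thm}\label{thm:main}
Fix $\eps>0$ and let $1\le\Delta\le n^{1-\eps}$. The maximum of $\vol(G)$ over
$n$-vertex graphs of maximum degree at most $\Delta$ is $\Theta(\Delta^2n)$.
When $\Delta n$ is even, almost every $\Delta$-regular graph has
$\vol(G)=\Theta(\Delta^2n)$. The implied constants depend only on $\eps$.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{r|llc}
 & Lower bound & Upper bound & References\\ \hline
Previously & $\Omega(\Delta n+\Delta^3)$ & $O(\Delta^2n\log n)$ & \cite{bcmw,celr,bw}\\
$\Delta\le n^{1-\eps}$ & $\Omega(\Delta^2n)$ & $O(\Delta^2n)$ & Theorems~\ref{thm:lower} and~\ref{thm:upper}
\end{tabular}
\caption{The worst-case volume of $n$-vertex graphs of maximum degree $\Delta$.}
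\end{table}

Thus a typical graph needs more volume than its number of edges, by a factor
proportional to its degree. In particular, the bound $O(D^2n\log n)$
of~\cite{bw} for $D$-degenerate graphs is optimal up to the logarithm for all
$D\le n^{1-\eps}$. When $\Delta$ is much larger than $\sqrt n$, the volume
exceeds the total number of vertex pairs, so the crossing inequality
of~\cite{dms} does not apply. For this range we prove a new crossing inequality,
Lemma~\ref{lem:robust}, for nearly complete graphs.

\subsection{Related Work}

Bose, Czyzowicz, Morin, and Wood~\cite{bcmw} proved that $\vol(G)\ge(n+m)/8$
for every graph with $n$ vertices and $m$ edges. Graphs of bounded chromatic
number have volume $O(n^2)$~\cite{ptt}, so Theorem~\ref{thm:lower} fails for
dense bipartite graphs. Linear volume is known for graphs of bounded
treewidth~\cite{dmw} and for proper minor-closed classes~\cite{djmmuw}.
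Before~\cite{bw}, the best bound for bounded degree was the $O(n^{3/2})$ of
Dujmovi\'c and Wood~\cite{dw}.

Our lower bound follows the counting plan of~\cite{dms}, which was used earlier
for geometric thickness~\cite{bmw}. It combines their inequality with the method
of Kleitman and Winston~\cite{kw} and with Janson's Inequality. Our upper bound
takes from Balogh and White the ideas of giving each vertex a list of random
positions and of counting planes by the size of their normals. The gain of a
logarithm is of the kind found for triangle-free graphs by Ajtai, Koml\'os, and
Szemer\'edi~\cite{aks}. We obtain it with martingale weights, an idea of
Johansson~\cite{joh}, updated one vertex at a time as in the work of
Martinsson~\cite{mar}. Their theorems do not apply here, because the segments
through a point, or in a plane, form large cliques of conflicts.

\section{The Lower Bound}

\begin{thm}\label{thm:lower}
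For each $\eps>0$ there is a $c>0$ with the following property. If
$1\le\Delta\le n^{1-\eps}$ and $\Delta n$ is even, then all but an $n^{-n}$
fraction of the $\Delta$-regular graphs on $[n]$ have $\vol(G)\ge c\Delta^2n$.
The same holds for the graphs on $[n]$ with $\Delta n/2$ edges.
\end{thm}

In this section $m=\Delta n/2$, and $G(n,m)$ is a uniformly random graph on
$[n]$ with $m$ edges. The theorem reduces to a statement about one placement.

\begin{lem}\label{lem:one}
If $c=c(\eps)$ is small enough, then any fixed one-to-one map of $[n]$ into a
grid of volume at most $c\Delta^2n$ is a drawing of $G(n,m)$ with probability at
most $n^{-9n}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There are at most $n^{3n+9}$ grids and maps, so $G(n,m)$ has such a drawing with
probability at most $n^{-5n}$. It remains to see that $G(n,m)$ is regular with
probability at least $n^{-n}$. There are at most $n^n$ degree sequences, and the
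regular one is the most frequent. Indeed, suppose $d_u\ge d_v+2$. Fix everything
about the graph except which of $u,v$ is joined to each of the $r$ other
vertices adjacent to exactly one of them. Passing to degrees $d_u-1,d_v+1$
replaces a count $\binom ri$, with $2i\ge r+2$, by $\binom r{i-1}\ge\binom ri$.
\end{proof}

We now prove Lemma~\ref{lem:one}. Assume $\eps\le1/2$ and put $\kappa=\eps/100$
and $\delta=\kappa/2$. By enlarging the grid, assume that its volume $N$ lies
between $c\Delta^2n/2$ and $c\Delta^2n$. Since $N\ge n$, we have
$\Delta\ge c^{-1/2}$. The \emph{crossing graph} has the unblocked pairs as
vertices, two being adjacent if they cross.

\subsection{Sparse Graphs}

Suppose $\Delta\le n^{1/2-\delta}$. We use \cite[Theorem~1]{dms}: there is a
$c_1>0$ such that any set $F$ of at least $8N$ unblocked pairs, in a grid of
volume $N$, forms at least $c_1(|F|^2/N)\log(|F|/N)$ crossings. We also need a
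form of the Kleitman--Winston bound that loses no factor exponential in $m$. A
similar induction appears in~\cite{bfp}.

\begin{lem}\label{lem:kw}
Let $0<\rho<1$. Let $H$ be a graph on at most $x+M$ vertices in which every set
$F$ of more than $M$ vertices induces maximum degree at least $\rho|F|$. Then
the number of independent $j$-sets in $H$ is at most
$\sum_l\binom xl\binom M{j-l}(1-\rho)^{\binom l2}$.
\end{lem}
\begin{proof}
Use induction on $x$. We may assume $x\ge1$ and that $H$ has exactly $x+M$
vertices. Take a vertex $v$ of maximum degree. The sets avoiding $v$ are counted
by the bound for $x-1$. Deleting $v$ and its neighbours leaves at most $M+x'$
vertices, where $x'=\lfloor(1-\rho)(x-1)\rfloor$. Since
$\binom{x'}{l-1}\le(1-\rho)^{l-1}\binom{x-1}{l-1}$, the sets containing $v$
number at most $\sum_l\binom{x-1}{l-1}\binom M{j-l}(1-\rho)^{\binom l2}$. Add
the two bounds.
\end{proof}

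Since $N\le n^{2-2\delta}$, the crossing graph satisfies the hypothesis with
$M=\lceil n^{2-\delta}\rceil$, $x=\binom n2-M$, and $\rho=c_1\delta(\log n)/N$.
After division by $\binom{x+M}m$, the bound for $j=m$ becomes
$\E(1-\rho)^{\binom L2}$, where $m-L$ is the number of edges of $G(n,m)$ in a
fixed set of $M$ pairs. Splitting according to whether $L\ge m/2$ bounds this by
\[
 e^{-\rho m^2/10}+2^m\Bigl(M\big/\tbinom n2\Bigr)^{m/2}
 \le \exp\Bigl(-\frac{c_1\delta}{40c}\,n\log n\Bigr)+(12n^{-\delta})^{\Delta n/4}.
\]
As $\Delta\ge c^{-1/2}$, both terms are below $n^{-10n}$ for small $c$.

\subsection{Dense Graphs}

Now suppose $n^{1/2-\delta}\le\Delta\le n^{1-\eps}$, and put
$\eta=(\log^2n)/\Delta$.

\begin{lem}\label{lem:robust}
Let $P$ be a set of $n$ points in a grid of volume $N$, where
$\Delta^2n/\log n\le N\le\Delta^2n$. Colour at most $\eta n^2$ pairs of $P$ red,
including all blocked pairs. Then the other pairs form at least
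$c_2(n^4/N)\log n$ crossings, where $c_2>0$ depends only on $\eps$.
\end{lem}

We first finish Lemma~\ref{lem:one}. Let $p=m/\binom n2$. The binomial random
graph $G(n,p)$ has exactly $m$ edges with probability at least $n^{-2}$, so it
suffices to prove the bound $n^{-10n}$ for it. If more than $\eta n^2/2$ pairs
are blocked, it avoids them with probability at most $\exp(-n(\log^2n)/2)$, and
we are done.

Otherwise let $H$ be an edge-maximal subgraph of the crossing graph with maximum
degree at most $r=\lfloor1/p\rfloor$, and let $\mu=p^2|E(H)|$. Colour red the
blocked pairs and the pairs of degree $r$ in $H$. If more than $\eta n^2/2$
pairs have degree $r$, then $\mu\ge n(\log^2n)/8$. If not, then
Lemma~\ref{lem:robust} applies. By maximality, every crossing that it counts is
an edge of $H$, so $\mu\ge(c_2/c)n\log n$.

Each edge of $H$ meets fewer than $2r$ others, and $rp\le1$. By Janson's
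Inequality~\cite[Theorem~2.18]{jlr}, $G(n,p)$ contains no crossing from $H$ with
probability at most $e^{-\mu/6}$. This is at most $n^{-10n}$ for small $c$,
which proves Lemma~\ref{lem:one}.

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
Here ``crossing'' means a crossing of two pairs that are not red. We have two
sources of crossings.

(A) \emph{If a family of parallel planes contains $E\ge4n$ non-red pairs in
total, then these form at least $E^3/(64n^2)$ crossings.} This is the planar
Crossing Lemma~\cite{acns,az}, applied to the disjoint union of the drawings in
the planes.

(B) \emph{Suppose $P$ contains $s\ge2$ disjoint groups of $g\ge2$ points, each
on a line of direction $d$, and $sg\ge12\sqrt\eta\,n$. Then at least
$s^2g^4/128$ crossings are the diagonals of a trapezoid with bases in direction
$d$.} Choose $u<u'$ from one group and $w<w'$ from another, ordered along $d$.
There are at least $s^2g^4/64$ choices. Either $uw'$ and $u'w$ are the diagonals
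of a trapezoid, or the four points are collinear and one of these pairs is
blocked. Each red pair spoils at most $g^2$ choices.

Let the sides of the grid be $X\le Y\le Z$, and call the third direction
vertical. Put $M_0=\Delta n^{-\kappa}$. We first dispose of three degenerate
situations.

\emph{Thin grids.} If $X\le M_0$, the $X$ planes perpendicular to the first axis
contain at least $n^2/(4X)$ non-red pairs. By (A) there are $\Omega(n^4/X^3)$
crossings, which is enough since $X^3\le\Delta^3\le Nn^{-\eps}\log n$. So assume
$X>M_0$. Then $Y\le\sqrt{N/X}\le n^{1-5\kappa}$.

\emph{Rich vertical lines.} Let $g=\lceil n^\kappa/1000\rceil$. If $n/100$
points lie on vertical lines with at least $g$ points each, then (B) gives
$\Omega(n^{2+2\kappa})$ crossings. This is enough, since
$n^4/N\le n^{2+\kappa}\log n$. So assume that fewer points do.

\emph{Short directions.} For a non-vertical direction $d$, let $P_d$ be the set
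of points that belong to a red pair of direction $d$, and let
$\ell(d)=\min\{X/|d_1|,Y/|d_2|,Z/|d_3|\}\le Y$. We claim that we may assume
\begin{equation}\label{eq:short}
 \sum_{d:\,\ell(d)\ge M_0}|P_d|\,\ell(d)\le n^{2-5\kappa}.
\end{equation}
Otherwise there is an $M\in[M_0,Y]$ such that the directions with
$M\le\ell(d)<2M$ have $I:=\sum|P_d|\ge n^{2-6\kappa}/M$. The number of these
directions is at most
\[
 (1+2X/M)(1+2Y/M)(1+2Z/M)\le 27N/(M_0M^2).
\]
So the average $\bar s$ of $|P_d|$ over them satisfies
$\bar s\ge n^{2-6\kappa}M_0M/(27N)\ge n^{1-8\kappa}/27$. The directions with
$|P_d|\ge\bar s/2$ account for at least half of $I$. For each of them, $P_d$
contains $|P_d|/3$ disjoint pairs of direction $d$, and (B) applies with $g=2$
because $\sqrt\eta\le n^{-1/5}$. A crossing arises from at most two directions.
So there are $\Omega(I\bar s)=\Omega(n^{4-12\kappa}M_0/N)$ crossings, which is
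enough since $M_0\ge n^{1/2-2\kappa}$.

\emph{The main case.} Let $R$ be a power of two in
$[n^{1-4\kappa},n^{1-\kappa}]$, and let $j=n/R$. Let $\mathcal A_R$ consist of
the integer vectors $a$ with
\[
 R/(2X)<a_1\le R/X,\quad 1\le a_2\le R/Y,\quad 0\le a_3\le R/Z,\quad
 \gcd(a_1,a_2)=1.
\]
Since $R/Y\ge n^\kappa$ and coprime pairs have positive density,
$|\mathcal A_R|=\Omega(R^3/N)$. Each $a\in\mathcal A_R$ is the normal of at most
$3R$ planes that together cover the grid.

Apply Lemma~\ref{lem:pick} to $d^\perp$, projecting along the axis that attains
$\ell(d)$. It shows that at most $1+6R^2\ell(d)/N$ members of $\mathcal A_R$ are
perpendicular to $d$. Hence a uniformly random $a\in\mathcal A_R$ is
perpendicular to $d$ with probability $O(N/R^3+\ell(d)/R)$. Note that
$\eta n^2N/R^3\le\Delta j^3\log^2n=o(n)$.

Consider the red pairs that lie within planes of normal $a$. By
\eqref{eq:short}, the expected number of points in such a pair with a
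non-vertical direction $d$ and $\ell(d)\ge M_0$ is $o(n)$. The expected number
of such pairs with $\ell(d)<M_0$ is $o(n)+O(\eta n^2M_0/R)=o(nj)$. All but
$n/100$ points are in fewer than $j/300$ vertical pairs.

It follows that, for at least half of the $a\in\mathcal A_R$, at least $n/2$
points are each in at most $j/100$ red pairs within their own plane. By
convexity, these points span at least $nj/30$ non-red pairs within the $3R$
planes. By (A), those pairs form $\Omega(nj^3)=\Omega(n^4/R^3)$ crossings.

A crossing determines its plane, and the sets $\mathcal A_R$ are disjoint. So
each of the $\Omega(\kappa\log n)$ values of $R$ contributes $\Omega(n^4/N)$
different crossings.
\end{proof}

\section{The Upper Bound}

\begin{thm}\label{thm:upper}
For each $\eps>0$ and all $1\le\Delta\le n^{1-\eps}$, every $n$-vertex graph $G$
of maximum degree at most $\Delta$ has a drawing in a cube of volume
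$O(\Delta^2n)$, where the constant depends only on $\eps$.
\end{thm}

We give each vertex many random positions, and discard a few so that the
conflicts between potential edges are locally a tree of cliques. We then choose
the positions one vertex at a time. When the degree is large, a typical
potential edge has no conflicts; when it is small, it has many. These cases are
treated in Sections~\ref{sec:large} and~\ref{sec:small}.

\subsection{Random Candidates}

Let $V(G)=[n]$. Let $K$ be a large constant depending on $\eps$, and let $C$
denote absolute constants. In this section
\[
 m=\Delta n,\quad k=\lceil K(\Delta^2n)^{1/3}\rceil,\quad Q=[k]^3,\quad N=k^3,
 \quad h_0=K\sqrt m/k,\quad M=K\Delta^{2/3}.
\]
Thus $m$ bounds the numbers of vertices and edges, $m/N\le K^{-3}/\Delta$, and
$h_0^2\le k/(K\Delta)$.

Let $|\cdot|$ be the maximum norm. The \emph{height} of a plane with normal $a$
is $|a|$. If the points of $Q$ on a plane of height $h$ are not collinear, then
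$h\le2k^2$, and by Lemma~\ref{lem:pick} there are at most $6k^2/h$ of them. The
bound $6k^2/h$ also holds whenever $h\le k$.

Let $e$ be a segment between two points of $Q$, with direction $d$, and let
$h_1\le h_2\le\cdots$ be the heights of the lattice planes containing it.
Lemma~\ref{lem:pick}, applied to $d^\perp$, gives $i\le24h_i^2/|d|$ for $i\ge2$.
Therefore
\begin{equation}\label{eq:heights}
 \sum_{i\ge2,\ h_i\le2k^2}h_i^{-2}\le\frac{C\log k}{|d|},\qquad
 \sum_{h_i\le A}h_i^{-1}\le1+\frac{CA}{|d|}.
\end{equation}
Put $h(e)=h_1\le k$ and $\ell(e)=k/|d|$. The line of $e$ contains at most
$2\ell(e)$ points of $Q$. Define
\[
 \Lambda(e)=\frac m{k^2h(e)^2}+\frac mN\,\ell(e)\log k.
\]
A segment is \emph{banned} if its endpoints coincide, if $h(e)\le h_0$, or if
$\ell(e)\ge M$. A \emph{random segment} has independent uniform endpoints in $Q$.

\begin{lem}\label{lem:geo}
Let $e$ be a segment that is not banned.
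\begin{enumerate}
\item[(a)] $\Lambda(e)\le K^{-2}(1+\Delta^{-1/3}\log k)$. A random point lies on
the line of $e$, or a random segment is coplanar with $e$, with probability at
most $C\Lambda(e)/m$.
\item[(b)] Consider the planes through $e$ that contain three non-collinear
points of $Q$. Each contains a random segment with probability at most
$CK^{-2}/m$. Apart from one plane of height $h(e)$, these probabilities sum to
at most $C\Delta^{-1/3}(\log k)/m$.
\item[(c)] For any point $z$ of projective space, the probability that a random
segment is not banned and its line contains $z$ is at most $4M/N\le4K^{-2}/m$.
\item[(d)] For fixed $x\in Q$ and random $y\in Q$,
\[
 \Delta\Pr(xy\text{ is banned})\le C/K,\quad
 \Delta\E\Lambda(xy)\le CK^{-3}\log k,\quad
 \E\ell(xy)\le C,\quad \Pr(\ell(xy)\ge M)\le CM^{-2},
\]
where $\Lambda$ and $\ell$ are taken to be $0$ if $y=x$.
\end{enumerate}
\end{lem}
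\begin{proof}
A plane of height $h$ as in (b) contains a random segment with probability at
most $36/(k^2h^2)$. Now (a) and (b) follow from \eqref{eq:heights} and the
definitions. For (c), an endpoint other than $z$ determines the line, which has
at most $2M$ points.

For (d), there are $O(r^2)$ primitive vectors of norm $r$. The line through $x$
of direction $d$ contains $y$ with probability at most $2k/(|d|N)$, which gives
the last two bounds. The plane through $x$ with normal $a$, where $|a|\le k$,
contains $y$ with probability at most $6/(k|a|)$. Hence
$\Pr(h(xy)\le h_0)\le Ch_0^2/k$ and $\E h(xy)^{-2}\le C(\log k)/k$, which give
the first two bounds.
\end{proof}

Give each vertex $t$ \emph{candidates}, located at independent uniform points of
$Q$, where $t$ is a small power of $n$. A \emph{link} is a pair of candidates of
adjacent vertices. We identify it with its segment. Once candidates start being
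chosen, a set of them is \emph{complete} if all its members have been chosen.

We use two probabilistic tools. The first is in the style of Erd\H os and
Tetali~\cite{et}. Put $\sigma=\lceil\log^2n\rceil$.

\begin{lem}\label{lem:count}
If the expected number of ordered $\sigma$-tuples of distinct members of a
random set $\mathcal S$ is at most $\mu^\sigma$, then
$|\mathcal S|\le3\mu+\sigma$ with probability at least $1-3^{-\sigma}$.
\end{lem}

This is Markov's Inequality, and it can be used polynomially many times. Its
hypothesis holds if the members of $\mathcal S$ are events that occur, always
depend on pairwise disjoint sets of random candidates, and come from a family
whose probabilities sum to at most $\mu$.

Here is one application. Suppose we specify \emph{bad configurations}, each an
event involving $O(1)$ candidates, and the expected number involving any given
vertex is at most $1$. Take a maximal family of bad configurations that occur
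and have disjoint sets of candidates, and delete all these candidates. We call
this \emph{cleaning}. No bad configuration survives, and with high probability
every vertex loses only $O(\sigma)$ candidates.

\begin{lem}\label{lem:mart}
Let $X_1,\dots,X_r$ be supermartingales with values in $[0,\nu]$, at most one of
which changes in any step. Let $S=\sum X_i$ have initial value $S_0$, and let
$x>0$.
\begin{enumerate}
\item[(a)] With probability at least $1-e^{-x}$, always $S\le2S_0+4\nu x$.
\item[(b)] If the $X_i$ are martingales, $S_0\le1$, and $\nu x\le1/4$, then with
probability at least $1-2e^{-x}$, always $|S-S_0|\le4\sqrt{\nu x}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $|\lambda|\le1/2$, the product $\prod(1+\lambda X_i/\nu)$ lies between
$e^{(\lambda-\lambda^2)S/\nu}$ and $e^{\lambda S/\nu}$. Its factors change one
at a time, so it is a supermartingale if $\lambda>0$, and a martingale for
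either sign in case (b). By the maximal inequality, with probability at least
$1-e^{-x}$ we always have $(\lambda-\lambda^2)S\le\lambda S_0+\nu x$. Take
$\lambda=1/2$ for (a) and $\lambda=\pm\sqrt{\nu x}$ for (b).
\end{proof}

\subsection{Large Degree}\label{sec:large}

Here we prove Theorem~\ref{thm:upper} when $\Delta\ge n^\gamma$, for any fixed
$\gamma>0$. The combinatorial part of the proof is the following lemma.

\begin{lem}\label{lem:large}
Fix $0<\rho<1/2$ and let $t=\lceil n^\rho\rceil$. There is a $\theta>0$,
depending only on $\rho$, for which the following holds. Suppose each vertex has
between $t/2$ and $t$ candidates. Suppose we are given a family of
\emph{resources}, each either a single banned link or a set of between $2$ and
$\theta t^2$ pairwise vertex-disjoint links, such that
\begin{enumerate}
\item[(i)] the incidence graph between vertices and resources has no cycle of
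length at most $8$; and
\item[(ii)] for every candidate $\alpha$, the resources containing $\alpha$ have
total cost at most $\theta\log t$, where a banned link costs $1/t$ and any other
resource $z$ costs $(|z|-1)/t^3$.
\end{enumerate}
Then we can choose one candidate per vertex so that no banned link in the family
is complete and no resource has two complete links.
\end{lem}

We first apply the lemma. A \emph{conflict} is a pair of vertex-disjoint,
unbanned links whose four points are coplanar, with no three collinear. A
\emph{bond} is a conflict or a banned link. The bad configurations are these:
\begin{enumerate}
\item[(0)] candidates of two different vertices at one point, or a candidate on
the line of a link that does not involve its vertex;
\item[(1)] two distinct bonds with at least two common vertices, unless they are
conflicts in the same plane whose common vertices are exactly those of a common
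link;
\item[(2)] a cycle of three or four bonds in which consecutive bonds share
exactly one vertex, these vertices are distinct, and other pairs share none.
\end{enumerate}
In types (1) and (2) we require that candidates of different vertices be at
different points, since type (0) covers the other case.

Let $\zeta=\min\{\Delta,k/\Delta\}\ge n^{\min\{\gamma,\eps/3\}}$. Let
$\phi(e)=1$ if $e$ is banned and $\phi(e)=\Lambda(e)$ otherwise. By
Lemma~\ref{lem:geo}, $\phi\le1$ and $\E_y\phi(xy)=O((\log n)/\Delta)$. We also
need that, for $x\ne x'$,
\begin{equation}\label{eq:two}
 \E_y\,\phi(xy)\phi(x'y)=O\bigl(\zeta^{-1/4}(\log^2n)/\Delta\bigr).
\end{equation}
To prove this, put $A=h_0\zeta^{1/8}$. If $e$ is unbanned and $h(e)>A$, then
$\phi(e)=O(\zeta^{-1/4}\log n)$. Also, $\ell(xy)\ge M$ or $y=x$ with probability
$O(\Delta^{-4/3})$, and likewise for $x'$. It remains to count the points $y$
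that lie on planes of height at most $A$ through both $x$ and $x'$.

If the two planes coincide, \eqref{eq:heights} gives $O(k^2A)$ points. Otherwise
they meet in a line whose direction $d$ has $|d|\le2A^2\le k$. This line has at
most $2k/|d|$ points, and each $d$ arises from at most $(24A^2/|d|)^2$ pairs of
normals. Summing over $d$ gives $O(A^4k\log k)$ points. As
$A^2\le k\zeta^{1/4}/\Delta$, both counts are $O(N\zeta^{-3/8}(\log n)/\Delta)$.
This proves \eqref{eq:two}.

\paragraph{Bad configurations are rare.}
We bound the expected number involving a given vertex $v$, suppressing the
factor $t^{O(1)}$ for the choice of candidates. Type (0) contributes
$O(m/N)=O(1/\Delta)$, by the bound on $\E\ell$.

A pattern whose links form a graph with $V$ vertices and $q$ components can be
mapped into $G$, with any one prescribed vertex going to $v$, in at most
$n^{q-1}\Delta^{V-q}$ ways. So we may build a pattern in any order, taking its
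first vertex as given. We charge $\Delta$ for a new vertex joined to an old one,
$m$ for a link on two new vertices, and multiply by the conditional probability
that each bond is present. The charges for a bond are as follows.
\begin{enumerate}
\item[(C1)] If it has exactly one old vertex, $O(\log n)$, by
Lemma~\ref{lem:geo}(a,d).
\item[(C2)] If its old vertices are those of one of its links $f$, then
$O(\phi(f))$. This averages to $O((\log n)/\Delta)$ if $f$ has a new candidate.
\item[(C3)] If it is a conflict with an old vertex in each link and at least one
new vertex, $O(\zeta^{-1}\log n)$. A single new vertex must lie in a given
plane, for a charge of $\Delta/k$. Two new vertices must lie in a common plane
through a given line, for a charge of $O(\Delta^2(\log k)/k^2)$ by
\eqref{eq:heights}.
\end{enumerate}

For type (1), add the bond $b_1$ and then $b_2$, with $b_1$ a conflict if either
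is. If a link of $b_2$ joins the two links of $b_1$, the pattern loses a
component, which saves a factor $\Delta/n\le1/\zeta$. Suppose not. If (C3) does
not apply to $b_2$, there are three possibilities.
\begin{itemize}
\item Both links of $b_2$ lie on the edges of $b_1$. Then $b_2$ has a new
candidate, and is present with probability at most $1/k$.
\item (C2) applies and $f$ has a new candidate. This saves a factor
$(\log n)/\Delta$.
\item (C2) applies and $f$ is a common link. Then $b_1$ and $b_2$ are conflicts
in different planes. By symmetry, the plane of $b_2$ is not the exceptional one
in Lemma~\ref{lem:geo}(b), and its charge is $O(\Delta^{-1/3}\log n)$.
\end{itemize}

For type (2), if some bond has its two shared vertices on different links, add
it last and use (C3). Otherwise the configuration contains links $f_1,\dots,f_r$
along a cycle of $G$, and contributes $O(\Delta^{r-1}\E\prod\phi(f_i))$. If two
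consecutive links use different candidates of their common vertex, the
expectation is $O((\log n)/\Delta)^r$. If not, we integrate out one candidate
using \eqref{eq:two} and are left with a path of $r-2$ links.

Altogether the expected number is at most $(t\log n)^{O(1)}\zeta^{-1/4}$. This
is below $1$ if $t=\lceil n^\rho\rceil$ and $\rho=\rho(\gamma,\eps)$ is small.
Clean the candidates.

\paragraph{The resources.}
Every surviving banned link is a resource. For each plane containing a surviving
conflict, the links of the conflicts in that plane form a resource.

These links are pairwise vertex-disjoint. Indeed, suppose $f\ne f'$ share a
vertex, and let $\{f,g\}$ be a conflict in the plane. If $f'$ avoids the
vertices of $g$, then $\{f,g\}$ and $\{f',g\}$ are of type (1). If not, then
$\{f,g\}$ and any conflict containing $f'$ are of type (1). So any two links of
the resource conflict, and any two vertices of a resource lie in one of its
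bonds. A shortest cycle violating (i) would therefore give a configuration of
type (1) or (2).

The links that conflict with a given link are vertex-disjoint. So
Lemmas~\ref{lem:count} and~\ref{lem:geo}(a) bound the size of every resource by
$CK^{-2}t^2$. Likewise, each candidate $\alpha$ is in at most $Ct/K$ banned
links. Two surviving conflicts containing $\alpha$ share either just $\alpha$ or
just one link. In a $\sigma$-tuple of them, each therefore brings three new
candidates, or reuses one of at most $\sigma$ links and brings two.
Lemma~\ref{lem:count} thus bounds their number, with
$\mu=CK^{-3}t^3\log k+C\sigma t^2$.

For large $K$, all hypotheses of Lemma~\ref{lem:large} hold with high
probability. The chosen candidates contain no banned link, no conflict, and no
configuration of type (0). Hence they form a drawing of $G$ in $Q$.

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Step $v=1,\dots,n$ \emph{places} vertex $v$ by choosing one of its candidates. A
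resource $z$ \emph{kills} a candidate $\alpha$ of an unplaced vertex as soon as
$z$ has a link $\alpha\beta$ with $\beta$ chosen, and $z$ is banned or has a
complete link.

We keep numbers $w_z(\alpha)$, initially $1$. If a step makes $z$ kill $\alpha$
with conditional probability $q$, we set $w_z(\alpha)$ to $0$ if this happens
and divide it by $1-q$ if not. Put $a(\alpha)=t^{-1}\prod_zw_z(\alpha)$, and let
$Z_v$ be the sum of $a(\alpha)$ over the candidates of $v$. Step $v$ chooses
$\alpha$ with probability $a(\alpha)/Z_v$. A killed candidate is never chosen,
so it suffices to show that the process can finish.

Let $H_\alpha$ be the sum of the probabilities $q$ met so far for $\alpha$. Let
$H_z$ be the sum, over the steps so far, of the conditional probability of
completing a link of $z$. For a candidate $\xi$ in $z$, let
\[
 A_z(\xi)=t^{-1}\prod_{z'\ne z}w_{z'}(\xi)
\]
until its vertex is placed. Afterwards let $A_z(\xi)$ be $1/30$ if $\xi$ was
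chosen and $0$ otherwise. For a set $I$ of candidates in $z$, let
$X_{z,I}=\prod_{\xi\in I}A_z(\xi)$, frozen just before the last vertex of $I$ is
placed. Put $S_z=\sum_{f\in z}X_{z,f}$. Stop after the first step that violates
one of
\begin{equation}\label{eq:invL}
 Z_v\ge1/3,\qquad H_\alpha\le(\log t)/100,\qquad H_z\le1,\qquad S_z\le3\theta,
\end{equation}
where the first two conditions concern unplaced vertices.

A kill by $z$ in step $s$ requires the choice of the unique candidate of $s$ in
$z$. So, inductively, while \eqref{eq:invL} holds, $a(\alpha)$ and $A_z(\alpha)$
are at most $t^{-1}e^{2H_\alpha}\le t^{-0.98}$ for unplaced $\alpha$, and every
$q$ is at most $3t^{-0.98}$. Except in the step of its partner in $z$, a
candidate $\xi$ is killed by $z$ only when a link of $z$ is completed. Hence
$w_z(\xi)\le e^{2H_z+o(1)}\le10$, and $\xi$ is chosen with probability at most
$30A_z(\xi)$.

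Step $s$ changes $A_z(\xi)$ only if $s$ is the vertex of $\xi$ or lies with it
in a resource other than $z$. By (i), a step therefore changes at most one
quantity in each of the following families:
\begin{itemize}
\item the $w_z(\alpha)$, with $\alpha$ a candidate of a given vertex;
\item the $A_z(\xi)$, for a given $z$;
\item the $A_z(\xi)$ with $z\ni\alpha$ and $\xi\ne\alpha$, for a given $\alpha$.
\end{itemize}
Thus $a(\alpha)$ is a martingale and $X_{z,I}$ is a supermartingale. Both are at
most $t^{-1/2}$, even after the stopping step. Moreover, the conditional
probability that the step at the last vertex of $I$ completes $I$ is at most
$30^{|I|}X_{z,I}$.

By Lemma~\ref{lem:mart} with $\nu=t^{-1/2}$ and $x=\sigma$, with high
probability all $Z_v\ge1/2-o(1)$ and all $S_z\le2\theta+o(1)$ throughout. Then
$H_z\le900S_z\le1$.

It remains to bound $H_\alpha$. For each resource $z$ with a link $\alpha\beta$,
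let $U_z=X_{z,\{\beta\}}$ if $z$ is banned, and let
$U_z=\sum_{f\in z\setminus\{\alpha\beta\}}X_{z,f\cup\{\beta\}}$ otherwise. Until
$\alpha$'s vertex is placed, $H_\alpha\le30^3\sum_zU_z$. We have
$X_{z,f\cup\{\beta\}}\le X_{z,f}$ unless $f$ is complete, and at most one link
of $z$ is complete. So $U_z\le S_z+t^{-1/2}\le4\theta$, even after the stopping
step. The $U_z$ are supermartingales that change one at a time, and by (ii)
their sum starts at no more than $\theta\log t$.

Apply Lemma~\ref{lem:mart}(a) with $\nu=4\theta$ and $x=3\log n$. With high
probability, every candidate has
\[
 H_\alpha\le30^3\theta(2\log t+48\log n),
\]
which is at most $(\log t)/100$ for small $\theta$. So with high probability no
step violates \eqref{eq:invL}.
\end{proof}

\subsection{Small Degree}\label{sec:small}

Now let $\Delta\le n^\gamma$ and $t=\lceil n^{100\gamma}\rceil$, where $\gamma$
is a small absolute constant fixed below. Thus $\Delta\le t^{1/100}$.

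An \emph{item} is a candidate or an unbanned link. Its \emph{flat} is its point
or its line, and its \emph{weight} $\omega$ is $1/t$ or $1/t^2$, respectively.
In this section two items \emph{conflict} if they have no common candidate and
their flats share a point of projective space that is not an endpoint of a link
among the two. If we choose one candidate per vertex with no banned link and no
two conflicting items complete, then we have a drawing of $G$.

The \emph{cost} $c(e)$ of an item is the total weight of the items conflicting
with it. A \emph{resource} is a maximal set of two or more pairwise conflicting
items. Form a graph $\mathcal T$ from $G$ by adding a node for each item, joined
to the last (largest) vertex of the item, and a node for each resource, joined
to its items.

A \emph{frame} $B$ for $v$ consists of one candidate of each earlier neighbour
of $v$. The \emph{star} of a candidate $\alpha$ of $v$ consists of $\alpha$ and
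its links to $B$. We call $\alpha$ \emph{admissible} for $B$ if its star has no
banned link and has total cost at most $\theta\log t$, where now
$\theta=10^{-5}$.

\begin{lem}\label{lem:small}
Suppose each vertex has at most $t$ candidates, and
\begin{enumerate}
\item[(i)] every cycle of length at most $20$ in $\mathcal T$ lies in $G$;
\item[(ii)] every resource has weight at most $\theta$, and every item has cost
at most $\theta\log t$; and
\item[(iii)] for every vertex and frame, at least $t/2$ candidates are
admissible.
\end{enumerate}
Then we can choose one candidate per vertex so that no banned link and no two
conflicting items are complete.
\end{lem}

Again we apply the lemma before proving it. We need one geometric estimate.

\begin{lem}\label{lem:codeg}
If two items have disjoint flats, then at most $CM^2k^{8/3}$ unbanned segments
have a line that meets both.
\end{lem}
\begin{proof}
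In a plane $\pi$, at most $4M|\pi\cap Q|\le4Mk^2$ unbanned segments have a line
through a given projective point. This settles the case in which one flat is a
point.

So let the flats be skew lines $L_1,L_2$, where $L_1$ has direction $d$ and
contains $u\in Q$. A segment $xy$ that we count spans a plane with $L_1$. Let
$a$ be its normal. The plane meets $L_2$ in a single projective point. By
\eqref{eq:heights} and $|d|>k/M$, the planes with $|a|\le k^{5/3}$ account for
at most $4M\cdot Ck^2(1+k^{5/3}/|d|)\le CM^2k^{8/3}$ segments.

If $|a|>k^{5/3}$, write $d\times(y-x)=pa$ and $(x-u)\times(y-x)=p'a$. The
integers $p,p'$ have absolute value at most $2k^{1/3}$. The line $xy$ meets
$L_1$ at $u+(p'/p)d$, or at infinity if $p=0$. This leaves $O(k^{2/3})$ possible
points. Each spans a plane with $L_2$, and so accounts for at most $4Mk^2$
segments.
\end{proof}

\paragraph{Cleaning.}
A \emph{ring} is a cyclic sequence of pairs of items
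$(f_1,g_1),\dots,(f_r,g_r)$, $r\ge1$, such that $g_i$ conflicts with $f_{i+1}$,
no item is in two pairs, and $f_i\ne g_i$ for some $i$. Its \emph{length} is
$\sum_i(3+\dist(f_i,g_i))$, where $\dist$ is the distance in $G$ between vertex
sets. The bad configurations are these:
\begin{enumerate}
\item[(1)] a ring of length at most $100$ in which different pairs have no
common candidate;
\item[(2)] a cycle of conflicts $f_1,\dots,f_r$, with $4\le r\le10$, whose items
have no common candidates and in which $f_1,f_3$ have disjoint flats.
\end{enumerate}
In either case, $m^{r-1}(\Delta t)^{O(1)}$ potential configurations involve a
given vertex. By Lemma~\ref{lem:geo}, an item with fresh random candidates
conflicts with a given item with probability $O((\log n)/m)$.

For type (1), reversing the ring if necessary, some $f_i$ has a candidate
$\beta$ that is not in $g_i$. Expose the ring in order, starting from the $i$th
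pair and leaving $\beta$ to the end. The first $r-1$ conflicts each have
probability $O((\log n)/m)$. The last confines $\beta$ to a given plane, and so
has probability at most $1/k$. For type (2), expose $f_3,\dots,f_r,f_1$ and then
apply Lemma~\ref{lem:codeg} to $f_2$.

The expected number of bad configurations at a vertex is therefore at most
$(\Delta t\log n)^{O(1)}k^{-1/3}$, with an absolute constant in the exponent.
Fix $\gamma$ so that this is below $1$, and clean. From now on, items, costs,
and resources refer to the surviving candidates.

\paragraph{Condition (i).}
No ring of length at most $100$ survives. For if pairs $i<j$ of a ring share a
candidate, then $(f_j,g_i)$ and the pairs strictly between them form a shorter
ring. A shortest ring would thus be of type (1).

Let $f\ne f'$ be joined by a path of at most ten conflicts. They have no common
candidate, or else the pair $(f',f)$ would close the path into a ring. Nor can
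an endpoint $\alpha$ of a link $f$ lie on the flat of $f'$. If it did, $\alpha$
would conflict with $f'$ or with one of its candidates, and the pair
$(\alpha,f)$ would again produce a ring. Hence $f$ and $f'$ conflict whenever
their flats meet.

Since type (2) is absent, in a cycle of at most ten conflicts any two items at
distance two along the cycle conflict. By induction on its length, such a cycle
spans a clique. In particular, two resources cannot share two items, since their
union would be a clique.

Now consider a cycle of $\mathcal T$, of length at most $20$, that does not lie
in $G$. If it contains a vertex of $G$, it gives a ring of length at most $100$.
Otherwise it alternates between items and resources. Its items then form a
clique, and a resource containing this clique shares two items with every
resource on the cycle. Both cases are impossible.

\paragraph{Conditions (ii) and (iii).}
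The items conflicting with a given item have no common candidates. By
Lemmas~\ref{lem:count} and~\ref{lem:geo}, with high probability every link has
$c(e)\le C\Lambda(e)+2\sigma/t$ and every candidate has $c(\alpha)\le CK^{-2}$.
The latter bounds the weight of any resource containing a candidate.

Any other resource contains two links whose lines are distinct and coplanar. Its
other links lie in the plane of these lines or pass through their common point.
By Lemma~\ref{lem:geo}(b,c) and Lemma~\ref{lem:count}, its weight is at most
$CK^{-2}$. So (ii) holds for large $K$.

For (iii), fix a frame $B$ for $v$ before cleaning, and condition on its points.
By Lemma~\ref{lem:geo}(d), each candidate $\alpha$ of $v$ independently has
probability at least $0.9$ of having no banned link to $B$ and satisfying
$\sum_{\beta\in B}\Lambda(\alpha\beta)\le K^{-2}\log k$. There are at most
$nt^\Delta$ choices of $v$ and $B$. By Chernoff's Bound, with high probability
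each has at least $0.8t$ such candidates. For large $K$, those that survive
cleaning are admissible.

Together with Section~\ref{sec:large}, this reduces Theorem~\ref{thm:upper} to
Lemma~\ref{lem:small}.

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Keep a number $w_z$, initially $1$, for each resource. Put
$b(f)=\prod_{z\ni f}w_z$ for an item $f$, and $b(f)=1$ for a banned link. Place
the vertices in order. In step $v$, let $B$ be the frame given by the earlier
choices. Choose an admissible candidate with probability proportional to the
product of $b$ over its star.

This step \emph{uses} the resources that meet the chosen star. If $z$ is used
with conditional probability $q_z$, set $w_z$ to $0$ if it is used and divide
$w_z$ by $1-q_z$ if not. No resource is used twice, and by (i) no resource
contains two items of a star. So it suffices to show that the process can
finish.

Let $H_z$ be the sum of the $q_z$ so far, and let $H_e=\sum_{z\ni e}H_z$. For
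every vertex $v$, \emph{every} frame $B$, and every set $B'$ of at most two
candidates of later neighbours of $v$, define
\[
 Y(v,B,B')=\frac1t\sum_{\alpha\text{ admissible for }B}
 b(\alpha)\prod_{\beta\in B\cup B'}b(\alpha\beta).
\]
Its initial value $Y_0(v,B)$ lies in $[1/2,1]$ and does not depend on $B'$. Put
$\tau=t^{-1/10}$. Stop after the first step that violates one of
\begin{equation}\label{eq:invS}
 H_z\le1,\qquad H_e\le300c(e)+\tau,\qquad |Y(v,B,B')-Y_0(v,B)|\le\tau,
\end{equation}
where $v$ and the last vertex of $e$ are unplaced.

While \eqref{eq:invS} holds, we inductively have $w_z\le e^{2H_z}$. A product of
$b$ over at most $\Delta+1$ such items, of total cost at most $\theta\log t$, is
then at most $t^{1/100}$. So each candidate is chosen with probability at most
$3t^{-0.99}$. By (i), this also bounds each $q_z$, which continues the
induction.

All terms in the sums below are at most $t^{-1/2}$, even after the stopping
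step. There are at most $\exp(t^{1/50})$ sums, so we may apply
Lemma~\ref{lem:mart} to all of them with $\nu=t^{-1/2}$ and $x=t^{1/5}$.

\emph{The sums $Y$.} For $s<v$, condition (i) implies that at most one resource
contains both an item with last vertex $s$ and an item involving $v$, and that
it contains only one item involving $v$. So step $s$ changes at most one factor
$w_z$ in one term of $Y(v,B,B')$. The terms are therefore martingales that
change one at a time. Lemma~\ref{lem:mart}(b) gives the last condition of
\eqref{eq:invS}.

\emph{The sums $H$.} For each item $f$ and resource $z\ni f$ we construct a
supermartingale $X_{f,z}$. Let $b^z(f)$ be $b(f)$ with the factor $w_z$ omitted.
For a candidate $\alpha$ of $f$, consider $\alpha$ and its links to the chosen
candidates of its placed neighbours, omitting $f$ itself. Let $\Pi(\alpha)$ be
the product of $b$ over these. Set $\Pi(\alpha)=0$ if one of them is banned or
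their total cost exceeds $\theta\log t$.

If $f=\beta\alpha$ is a link between vertices $u<v$, define
\[
 X_{f,z}=(1+10\tau)^j\cdot
 \begin{cases}
  3t^{-2}\,\Pi(\beta)\Pi(\alpha)\,b^z(f)&\text{before step }u,\\
  t^{-1}\,\mathbf 1[\beta\text{ chosen}]\,\Pi(\alpha)\,b^z(f)&\text{after step }u,
 \end{cases}
\]
and freeze it just before step $v$. Here $j\le2\Delta$ is the number of
remaining steps before $v$ at neighbours of $u$ or $v$, so $(1+10\tau)^j\le2$.
If $f=\alpha$ is a candidate of $v$, use the second line without the indicator,
and ignore $u$. Initially $X_{f,z}\le6\omega(f)$. We check three kinds of step
$s<v$.
\begin{itemize}
\item If $s=u$, then $\beta$ is chosen with probability at most
$3t^{-1}\Pi(\beta)$. By (i), no factor of $\Pi(\alpha)b^z(f)$ changes.
\item Suppose $s$ is any other neighbour of $u$ or $v$. By (i), no resource of
an item involving an unplaced vertex of $f$ is used. The products $\Pi$ may gain
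the factors $b$ of links from the new candidate to a set
$B'\subseteq\{\alpha,\beta\}$. Their product has expectation
$Y(s,B,B')/Y(s,B,\emptyset)\le1+10\tau$, and $j$ decreases by one.
\item In any other step, (i) shows that at most one factor $w_{z'}$ can change,
and it changes as a martingale.
\end{itemize}
So $X_{f,z}$ is a supermartingale. Step $v$ completes $f$ with conditional
probability at most $3w_zX_{f,z}\le3e^2X_{f,z}$. Therefore
\[
 H_z\le3e^2\sum_{f\in z}X_{f,z},\qquad
 H_e\le3e^2\sum_{z\ni e}\ \sum_{f\in z\setminus\{e\}}X_{f,z},
\]
the latter as long as the last vertex of $e$ is unplaced. By (i), two items
share at most one resource, so these sums start at no more than $6\theta$ and
$6c(e)$.

Step $s$ can change $X_{f,z}$ only if $\mathcal T$ has a path of length at most
$6$ from $f$ to $s$ that avoids the edge $zf$. Suppose two terms $X_{f,z}$ and
$X_{f',z'}$ of one sum could both change. Their two paths, together with the
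path $f,z,f'$ or $f,z,e,z',f'$, would contain a cycle of length at most $16$
through $zf$ or $z'f'$, contrary to (i).

So Lemma~\ref{lem:mart}(a) applies. It gives $H_z\le36e^2\theta+o(1)\le1$ and
$H_e\le36e^2c(e)+12e^2t^{-3/10}\le300c(e)+\tau$. With high probability, no step
violates \eqref{eq:invS}.
\end{proof}

\section{Counting Crossing-Free Graphs}

Let $\ncs_3(N)$ be the largest number of crossing-free geometric graphs on a
three-dimensional grid of volume at most $N$. Wood asked for any improvement to
the trivial bounds $2^{\Omega(N)}$ and $2^{O(N\log N)}$; see~\cite{dms}. The
connection with bounded-degree graphs pointed out there now gives the answer.

\begin{cor}
$\ncs_3(N)=2^{\Theta(N\log N)}$.
\end{cor}
\begin{proof}
There are $n^{(3/2-o(1))n}$ labelled graphs on $n$ vertices with maximum degree
at most three~\cite{bmw}. By Theorem~\ref{thm:upper}, for some $n=\Omega(N)$
they can all be drawn in one cube of volume at most $N$. A geometric graph
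arises from at most $n!$ of them. So $\ncs_3(N)\ge n^{(1/2-o(1))n}$.
\end{proof}

\section{Summary and Remarks}

For $\Delta\le n^{1-\eps}$, the worst-case volume at maximum degree $\Delta$ is
$\Theta(\Delta^2n)$. Random regular graphs attain it, and a cube is an optimal
shape for them up to a constant factor.

Both proofs need $n/\Delta$ to be a positive power of $n$. In the lower bound
this supplies $\Omega(\log n)$ scales of planes, and in the upper bound it makes
short cycles of conflicts rare. For larger $\Delta$, monotonicity
and~\cite{bw} give only $\Delta^2n^{1+o(1)}$.

\begin{op}
Determine the worst-case volume up to a constant factor when
$\Delta=n^{1-o(1)}$.
\end{op}

An upper bound of $O(\Delta^2n)$ in this range would bear on the question of
Dujmovi\'c and Wood~\cite{dw} of whether every graph with $n$ vertices and
$m\ge n$ edges has volume $O(nm)$.

Our lower bound applies to $\Delta$-degenerate graphs, but our upper bound uses
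the maximum degree.

\begin{op}
Does every $D$-degenerate graph on $n$ vertices have volume $O(D^2n)$, with a
constant independent of $D$?
\end{op}

Finally, Theorem~\ref{thm:lower} is proved by counting and exhibits no
particular graph.

\begin{op}
Construct explicit $\Delta$-regular graphs, with $\Delta\to\infty$ and
$\Delta\le n^{1-\eps}$, that need volume $\Omega(\Delta^2n)$.
\end{op}

\end{document}
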